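\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Intrinsic characteristic classes of $Q$-manifolds]{Intrinsic characteristic classes of $Q$-manifolds:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Str}{\operatorname{Str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\keywords{Q-manifolds, characteristic classes, graph complexes}

\begin{document}

\begin{abstract}
Lyakhovich, Mosman and Sharapov classified the intrinsic
characteristic classes of supermanifolds with a homological vector
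field. The classes form three series $A$, $B$ and $C$. Only half of
the $A$-series extends from flat to curved manifolds, and for this
the connection has to be metric. We give a short self-contained
proof of the classification. The cohomology of the underlying graph
complex is read off from one triangular change of basis, and the
Chern--Simons formula extends the cocycles to curved manifolds.
Stokes' formula on an interval shows that the classes do not depend
on the connection. The same formula on a ball shows that there are no
other intrinsic classes. The proof uses no spectral sequences, no
invariant theory and no analysis of the relations among curvature
covariants.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$Q$-manifold} is a smooth supermanifold $M$ carrying an odd
vector field $Q$ with $[Q,Q]=0$. The Lie derivative $\delta=L_Q$ is
then a differential on the tensor fields of $M$, compatible with
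tensor products, contractions and permutations of indices. Its
cohomology is denoted by $H_Q(M)$. Lie algebroids,
$L_\infty$-algebras and gauge theories all give rise to
$Q$-manifolds. One family of examples will serve as a tool below.

\begin{ex}\label{ex:dR}
If $N$ is an ordinary manifold, the functions on $\Pi TN$ are the
differential forms on $N$. The de Rham differential $d$ makes
$\Pi TN$ into a $Q$-manifold. It does the same for
$\Pi TN\times\R^{0|r}$, acting trivially on the second factor.
\end{ex}

Let $\nabla$ be a symmetric connection on $M$ with curvature $R$. A
\emph{monomial} is a tensor product of factors $\nabla^kQ$ and
$\nabla^kR$, $k\geq0$, in which some indices are contracted and the
others are permuted. A \emph{covariant} is a linear combination of
monomials with constant coefficients. We regard it as an expression
that can be evaluated on any triple $(M,Q,\nabla)$. Since $\delta$
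differs from $\nabla_Q$ by the action of the endomorphism $\nabla Q$,
it takes covariants to covariants. A covariant $\Phi$ is a
\emph{universal cocycle} if $\delta\Phi=0$ for all triples. It is a
\emph{metric cocycle} if $\delta\Phi=0$ whenever $\nabla$ is a metric
connection in the sense of \cite{LMS}, recalled in Sec.~4. Every
universal cocycle is a metric one.

A triple with $R=0$ is called a \emph{flat $Q$-manifold}. Let $\G$ be
the complex of curvature-free covariants, two of them being
identified if they agree on flat $Q$-manifolds of all dimensions.
This is the stable version of the complex $\mathcal A/\mathcal R$ of
\cite{LMS}. Deleting the monomials that contain $R$ sends a covariant
$\Phi$ to its \emph{flat part} $p(\Phi)\in\G$. The \emph{intrinsic
characteristic classes} are the classes $[p(\Phi)]\in H(\G)$ of
universal cocycles or, if one works with metric connections, of
metric cocycles.

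Write $\Lambda$ for the odd endomorphism $\nabla Q$ and put
$B(X)=\nabla_X\Lambda$. For $n\geq1$ the tensors
\begin{equation}\label{ABC}
\begin{gathered}
A_n=\Str\Lambda^{2n-1},\qquad
B_n(X_1,\dots,X_n)=B(X_1)\cdots B(X_n),\\
C_n=\Str B_n
\end{gathered}
\end{equation}
are cocycles of $\G$. The main result of Lyakhovich, Mosman and
Sharapov \cite[Theorems 5.2 and 6.3]{LMS}, announced in \cite{LMS0},
says that there are essentially no others. The space $H(\G)$ is
generated by $Q$ and the series \eqref{ABC} under tensor products and
permutations of indices. The intrinsic classes for metric connections
are generated by $Q$, $A_{2m+1}$, $B_n$ and $C_n$, and their
extensions to curved manifolds give elements of $H_Q(M)$ that do not
depend on the connection. For arbitrary symmetric connections the
whole $A$-series drops out. (In \cite{LMS} the trivial factors $Q$
are split off; we keep them.) We prove all of this in Theorems
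\ref{thm:flat} and \ref{thm:main}.

The proof in \cite{LMS} passes to a graph complex by means of a
classifying space and invariant theory. It reduces to connected
graphs and treats these by three spectral sequences, following
Losik's lemma \cite[Theorem 2.2.8]{Fu1} and the work of Fuks
\cite{Fu2}. Two more spectral sequences construct the curved
$A$-series, which first appeared in \cite{LS}. The obstruction to its
closedness is studied by classifying the scalar covariants modulo the
Bianchi identities, and the independence of the metric takes a
separate calculation. Merkulov \cite{Me} recovered the graph
cohomology by spectral sequences and the Koszul property of the Lie
operad, and Dotsenko \cite{Do} derived it from a general theorem on
wheeled bar constructions. Mosman and Sharapov \cite{MS} went on to
show that cocycles with zero flat part give no new stable classes.
That later result is neither used nor reproved here.

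In Sec.~2 we identify $\G$ with a graph complex by evaluating graphs
on explicit $Q$-manifolds. In Sec.~3 all the graphs that are not
products of $Q$ and the tensors \eqref{ABC} are cancelled in pairs.
Trees, cycles and disconnected graphs are handled together, and no
sign has to be computed. The two moves that define the pairs underlie
the homotopies of Losik and Fuks. Cancellation in pairs is the idea
of discrete Morse theory \cite{Fo}, which has been applied to other
complexes of trees in \cite{CST}, \cite{DK}.

In Sec.~4 the three series are extended to curved manifolds. For the
$A$-series we use the transgression formula \cite{CS}, \cite{Qu}, as
is customary for Lie algebroids \cite{Fe}, \cite{CF}. In Sec.~5 a
cocycle is evaluated on the product of $M$ with a manifold from
Example \ref{ex:dR} and integrated over a domain in $N$. For an
interval this is the homotopy argument of \cite[Theorem 2.1]{LMS},
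which we apply to metric connections as well. For a ball it shows
that the flat part of a cocycle has zero derivative with respect to
each forbidden $A_n$. This step appears to be new. It replaces the
classification of scalar covariants, and it excludes at once all
tensor polynomials involving these $A_n$. Two elementary auxiliary
constructions are given in Appendices A and B.

\subsection*{Terminology and notation}
The parity of $X$ is $\epsilon(X)$, and commutators are graded.
Multilinear formulas are written for even arguments and extended by
the sign rule. The symbol $\pm$ denotes a sign whose value does not
matter. We fix a smooth function $\chi:\R\to[0,1]$ that equals $0$
for $t\leq1/3$ and $1$ for $t\geq2/3$. Apart from textbook facts, the
only result we quote is Batchelor's theorem \cite{Ba}: every smooth
supermanifold $M$ admits a \emph{splitting}, that is, an isomorphism
$M\simeq\Pi E$, where $E$ is a vector bundle over the body $M_0$.

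\section{The graph complex}

On a flat $Q$-manifold the odd tensors
\[
Q_k(Y_1,\dots,Y_k)=(-1)^{\epsilon(Y_1)+\dots+\epsilon(Y_k)}
(\nabla^kQ)(Y_1,\dots,Y_k)
\]
are graded symmetric. We fix the signs in \eqref{ABC} by
$\Lambda=Q_1$ and $B(X)=Q_2(X,\cdot\,)$. For any symmetric
connection, flat or not, $\Lambda=\nabla_Q-\delta$ on vector fields.

The equation $[Q,Q]=0$ reads $\nabla_QQ=0$. Differentiating it along
parallel vector fields $X_1,\dots,X_k$ gives
\begin{equation}\label{Jac}
\sum_{I\sqcup J=\{1,\dots,k\}}
Q_{|J|+1}\bigl(Q_{|I|}(X_I),X_J\bigr)=0 .
\end{equation}
On the other hand,
\begin{align*}
(\delta Q_k)(X_1,\dots,X_k)={}&-Q_{k+1}(Q,X_1,\dots,X_k)
-\Lambda Q_k(X_1,\dots,X_k)\\
&-\sum_iQ_k(X_1,\dots,\Lambda X_i,\dots,X_k).
\end{align*}
The right-hand side is minus the sum of the terms of \eqref{Jac} with
$|I|=0$, $|I|=k$ and $|I|=1$. Hence
\begin{equation}\label{split}
(\delta Q_k)(X_1,\dots,X_k)=\sum_{2\leq|I|<k}
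Q_{|J|+1}\bigl(Q_{|I|}(X_I),X_J\bigr),\qquad k\geq2 .
\end{equation}
For $k=1$ the last two groups of terms coincide and we get
$\delta\Lambda=-\Lambda^2$, so that
\begin{equation}\label{string}
\delta\Lambda^{2l-1}=-\Lambda^{2l},\qquad\delta\Lambda^{2l}=0 .
\end{equation}
Since $\delta Q_2=0$ and
$\Str\Lambda^{2l}=\frac12\Str[\Lambda,\Lambda^{2l-1}]=0$, the tensors
\eqref{ABC} are indeed cocycles.

Draw $Q_k$ as a vertex with $k$ inputs and one output, and a
contraction as a directed edge. The free indices become numbered
incoming and outgoing \emph{legs}. The resulting graph determines a
curvature-free monomial up to a sign, which we fix arbitrarily.
Formula \eqref{split} says that $\delta$ \emph{splits} a vertex: a
proper subset $I$ of at least two inputs is fed into a new vertex,
whose output enters the old one.

Each vertex has a single output. A connected graph is therefore
either a tree flowing into an outgoing leg, or a directed cycle with
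trees flowing into it. A \emph{polygon} is a component
$\Str\Lambda^l$. Call a graph \emph{admissible} if its vertices
without inputs occur only as separate components $Q$, and its
polygons have distinct odd lengths. In an admissible graph, every
vertex outside the polygons and the components $Q$ can be reached
from an incoming leg. To see this, trace the arrows backwards,
leaving the cycle, if necessary, at a vertex with several inputs.

\begin{lem}\label{lem:basis}
The admissible graphs form a basis of $\G$. An element of $\G$ is
zero if it vanishes on all $Q$-manifolds $\R^{a|b}$ with the standard
connection.
\end{lem}

\begin{proof}
Relation \eqref{Jac} expresses $Q_{k+1}(Q,\dots)$ through vertices
that have inputs. So the contracted factors $Q$ can be removed one by
one. Polygons of even length vanish, and so do the squares of the odd
functions $A_n$. Thus the admissible graphs span $\G$.

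Given an admissible graph $\Gamma$, take an even coordinate $y^e$ for
each edge or leg $e$, an odd coordinate $\xi_w$ for each vertex $w$,
and one more odd coordinate $\theta$. Let $e(w)$ be the output of
$w$, and put
\[
V=\sum_w\xi_w\Bigl(\prod_{e\text{ enters }w}y^e\Bigr)
\frac{\partial}{\partial y^{e(w)}},\qquad
Q=\frac{\partial}{\partial\theta}+V-\theta V^2 .
\]
Here $V^2=\frac12[V,V]$, and $Q^2=V^2-V^2=0$. Evaluate an admissible
graph $\Gamma'$ of the same tensor type at $y=\theta=0$, and take the
component whose indices are the legs of $\Gamma$. The derivatives of
$Q$ point in the $y$-directions, so all contracted indices are $y$'s
and only $V$ contributes. A vertex of $\Gamma'$ gives $\xi_w$ if its
indices are the inputs and the output of a vertex $w$ of $\Gamma$,
and gives zero otherwise. The coefficient of $\prod_w\xi_w$ is
therefore a signed count of the isomorphisms $\Gamma'\to\Gamma$. An
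automorphism of $\Gamma$ fixes the legs, so it can only rotate the
polygons, and this is an even permutation of the $\xi$'s. Hence the
coefficient is nonzero precisely when $\Gamma'=\Gamma$. Both claims
follow.
\end{proof}

There are finitely many graphs with a given tensor type and number of
vertices, so they remain independent in every sufficiently large
dimension $a|b$. The graphs without components $Q$ span a direct
summand of $\G$, which is the graph complex of \cite[Sec.~5]{LMS}.

\section{Stable characteristic classes}

All graphs in this section are admissible. Follow the arrows from the
first incoming leg until an outgoing leg is reached or a vertex
recurs. Then do the same from the second incoming leg, and so on.
This tour visits all vertices outside the polygons and the components
$Q$. The word ``first'' will refer to the order of the visits.

A \emph{string} is a maximal chain of vertices $\Lambda$ that is not
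part of a polygon. Each component with incoming legs has a
\emph{spine}. This is its cycle if it has one, and otherwise the path
from its first incoming leg to its outgoing leg. One input of a spine
vertex lies on the spine, and the others are called \emph{side
inputs}. A spine vertex is \emph{good} if it has exactly one side
input and this input is a leg. The other spine vertices are
\emph{bad}.

\begin{defn}
A graph is \emph{standard} if it has no strings and no bad vertices.
\end{defn}

Thus the standard graphs are the tensor products of factors $Q$,
$B_n$, $C_n$ and distinct factors $A_n$, with the indices permuted so
that in each factor $B(X_1)\cdots B(X_n)Y$ the argument $Y$ has the
lowest number.

\begin{thm}\label{thm:flat}
The classes of the standard graphs form a basis of $H(\G)$.
\end{thm}

\begin{proof}
We divide the non-standard graphs into two kinds. To each graph
$\Gamma$ of the first kind we attach a graph $\Gamma^+$ with one more
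vertex.
\begin{itemize}
\item[(i)] Suppose that $\Gamma$ has a string. Then $\Gamma$ is of
the first kind if its first string has odd length. We get $\Gamma^+$
by lengthening this string by one vertex.
\item[(ii)] Suppose that $\Gamma$ has no strings, and let $v$ be its
first bad vertex. Then $\Gamma$ is of the first kind if $v$ has at
least two side inputs. We get $\Gamma^+$ by feeding all of them into
a new vertex, whose output becomes the only side input of $v$.
\end{itemize}
In a graph of the second kind either the first string has even
length, or there are no strings and the only side input of $v$ comes
from a vertex with at least two inputs. Shortening the string, or
contracting this side input, undoes the operation above. So
$\Gamma\mapsto\Gamma^+$ is a bijection between the two kinds. We
claim that
\begin{equation}\label{pair}
\begin{split}
\delta\Gamma=\pm\Gamma^+&+(\text{graphs of the first kind})\\
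&+(\text{graphs with more spine vertices than }\Gamma^+).
\end{split}
\end{equation}

In case (i), the action \eqref{string} on the first string gives
$\pm\Gamma^+$. Every other term lengthens another string or splits a
vertex. It has the same first string as $\Gamma$, so it is of the
first kind.

In case (ii), $\Gamma^+$ has the same spine vertices as $\Gamma$.
Each term of $\delta\Gamma$ splits off a set $I$ of inputs of some
vertex $w$, and this creates no strings. If $w$ is a spine vertex and
$I$ contains its spine input, the spine gets longer. In all other
cases the spine vertices and their order are unchanged. A good vertex
has only two inputs and cannot be split, so $v$ remains the first bad
vertex. It keeps at least two side inputs unless $w=v$ and $I$
consists of all its side inputs. This one remaining term is
$\pm\Gamma^+$, and \eqref{pair} is proved.

For a fixed tensor type and number of vertices, \eqref{pair} is a
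finite triangular system with diagonal entries $\pm1$. We may
therefore replace each basis element $\Gamma^+$ by $\delta\Gamma$.
This gives
\[
\G=\mathcal S\oplus\mathcal U\oplus\delta\mathcal U,
\]
where $\mathcal S$ is spanned by the standard graphs, $\mathcal U$ is
spanned by the graphs of the first kind, and $\delta$ is injective on
$\mathcal U$. Since $\delta\mathcal S=0$, we get
$H(\G)\simeq\mathcal S$.
\end{proof}

\begin{ex}
For $\Gamma=Q_3(X_1,X_2,X_3)$ the side inputs are $X_2$ and $X_3$, so
$\Gamma^+=Q_2(Q_2(X_2,X_3),X_1)$. The other two terms of
$\delta\Gamma$ have longer spines. They are the standard graphs
$B(X_2)B(X_3)X_1$ and $B(X_3)B(X_2)X_1$.
\end{ex}

There are $(n-1)!$ standard trees with $n\geq2$ incoming legs and
$(n-1)!$ standard cycles with $n\geq1$ incoming legs. So Theorem
\ref{thm:flat} includes the dimension count of Fuks \cite{Fu2}.

\section{Metric connections and the three series}

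We recall the connections used in \cite[Appendix C]{LMS}. Choose a
splitting $M\simeq\Pi E$ with projection $\pi:M\to M_0$, a symmetric
connection $\nabla^0$ on $TM_0$, and a connection $\nabla^1$ on $E$.
The horizontal distribution of $\nabla^1$ identifies $TM$ with
$\pi^*(TM_0\oplus\Pi E)$, so $\nabla^0\oplus\nabla^1$ pulls back to a
connection on $TM$. Its torsion is the curvature of $\nabla^1$
contracted with the fiber coordinates. In particular, the torsion
vanishes along the body and wherever $\nabla^1$ is flat. Subtracting
half of the torsion gives a symmetric connection $\nabla$, which we
call a \emph{split connection}.

\begin{defn}
A split connection is \emph{metric} if each of $\nabla^0$ and
$\nabla^1$ preserves a Euclidean metric.
\end{defn}

Metric connections exist on every supermanifold. A product of metric
connections is metric, and so is the standard connection on
$\R^{a|b}$. By Lemma \ref{lem:basis}, the flat part of a metric
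cocycle is therefore a cocycle of $\G$.

\begin{prop}\label{prop:ext}
The tensors $B_n$ and $C_n$ are the flat parts of universal cocycles
$\widehat B_n$ and $\widehat C_n$. For odd $n$, the function $A_n$ is
the flat part of a metric cocycle $\widehat A_n$.
\end{prop}

\begin{proof}
Let $\widehat B=L_Q\nabla$ be the Lie derivative of the
connection.\footnote{This tensor is used in \cite{LMS0}, \cite{LMS}.
It is now known as the Atiyah cocycle \cite{MSX}.} Explicitly,
\begin{align*}
\widehat B(X)Y&=[Q,\nabla_XY]-\nabla_{[Q,X]}Y-\nabla_X[Q,Y]\\
&=(\nabla^2Q)(X,Y)+R_{QX}Y .
\end{align*}
It is closed because $L_Q^2=0$, and its flat part is $B$. Replacing
$B$ by $\widehat B$ in \eqref{ABC} defines $\widehat B_n$ and
$\widehat C_n$.

The operators $D_t=L_Q+t\Lambda$ on vector fields join $L_Q$ to
$\nabla_Q$. Their squares are the endomorphisms
\[
F_t=D_t^2=tF+(t^2-t)\Lambda^2,\qquad
F=\nabla_Q^2=\tfrac12R_{QQ}.
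\]
We have $[D_t,F_t]=0$, $\dot F_t=[D_t,\Lambda]$ and
$\Str[D_t,S]=\delta\Str S$ for any endomorphism $S$. Hence
$\frac{d}{dt}\Str F_t^n=n\,\delta\Str(\Lambda F_t^{n-1})$. Put
\[
\widehat A_n=\frac1{\beta_n}\int_0^1\Str(\Lambda F_t^{n-1})\,dt,
\qquad\beta_n=\int_0^1(t^2-t)^{n-1}dt\neq0 .
\]
The flat part of this covariant is $A_n$, and
\begin{equation}\label{trans}
\delta\widehat A_n=\frac1{n\beta_n}\Str F^n .
\end{equation}

Up to a constant factor, $\Str F^n$ is the value on $Q,\dots,Q$ of
the Pontryagin form $\mathbf P_n=\Str\mathbf R^n$, where $\mathbf R$
is the curvature two-form. It remains to show that $\mathbf P_n=0$
for a metric connection and odd $n$. A split connection is invariant
under the dilations of the fibers of $\Pi E$, and so is
$\mathbf P_n$. Letting the dilation factor tend to zero, we see that
$\mathbf P_n$ is the pullback of its restriction to the body. Along
the body $\nabla$ restricts to $\nabla^0\oplus\nabla^1$, so
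\[
\mathbf P_n=\pi^*\bigl(\tr(\mathbf R^0)^n-\tr(\mathbf R^1)^n\bigr).
\]
In orthonormal frames the curvature matrices $\mathbf R^0$ and
$\mathbf R^1$ are skew-symmetric. Both traces therefore vanish for
odd $n$.
\end{proof}

\section{Intrinsic characteristic classes}

Let $M'=\Pi TN\times\R^{0|r}$ be as in Example \ref{ex:dR}, and equip
$\widetilde M=M'\times M$ with the homological vector field
$\widetilde Q=d+Q$. For a tensor field $T$ on $\widetilde M$, define
$T|$ by keeping the components with all indices along $M$ and setting
the coordinates of $\R^{0|r}$ to zero. This is a differential form on
$N$ with values in the tensor fields of $M$, and
$(L_{\widetilde Q}T)|=(d+\delta)(T|)$. If $L_{\widetilde Q}T=0$,
Stokes' formula gives
\begin{equation}\label{Stokes}
\int_{\partial D}T|=\pm\,\delta\int_DT|
\end{equation}
for every compact oriented domain $D\subset N$ with smooth boundary.

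Suppose that $\widetilde M$ carries a product connection. Then each
tensor $\nabla^k\widetilde Q$ or $\nabla^k\widetilde R$ is the sum of
its counterparts on $M'$ and on $M$. The same is true of every
monomial with a connected contraction scheme. Splitting the monomials
of a covariant $\Phi$ into connected factors, we obtain the following
rule.
\begin{itemize}
\item[(P)] To compute $\Phi(\widetilde M)|$, replace each connected
scalar factor $f$ by $f(M')|+f(M)$, and evaluate the other factors on
$M$.
\end{itemize}

\begin{prop}\label{prop:indep}
The class in $H_Q(M)$ of a universal cocycle is the same for all
symmetric connections. The class of a metric cocycle is the same for
all metric connections.
\end{prop}

\begin{proof}
Let $\Phi$ be the cocycle and $\nabla_0$, $\nabla_1$ two connections.
Take $N=\R$, $r=0$ and $D=[0,1]$. Let $\widetilde\nabla_j$ be the
product of the standard connection on $\Pi T\R=\R^{1|1}$ with
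$\nabla_j$. Choose a symmetric connection on $\widetilde M$ equal to
$\widetilde\nabla_0$ near $t=0$ and to $\widetilde\nabla_1$ near
$t=1$. In the first case
$(1-\chi(t))\widetilde\nabla_0+\chi(t)\widetilde\nabla_1$ will do. In
the second case the connection can be chosen metric (Appendix
\ref{app:join}). Either way $\Phi(\widetilde M)$ is closed.

Every connected scalar monomial vanishes on $\Pi T\R$ with the
standard connection. Indeed, it contains a cycle, while $R=0$,
$\nabla^2Q=0$ and $\nabla Q$ is strictly triangular there. By (P),
the left-hand side of \eqref{Stokes} for $T=\Phi(\widetilde M)$ is
$\Phi(M,Q,\nabla_1)-\Phi(M,Q,\nabla_0)$. So this difference is exact.
\end{proof}

A linear combination $c$ of standard graphs is a polynomial in the
anticommuting variables $A_1,A_2,\dots$. Its derivatives
$\partial c/\partial A_n$ are again linear combinations of standard
graphs.

\begin{prop}\label{prop:obstr}
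Let $\Phi$ be a metric cocycle and $[p(\Phi)]=[c]$ with
$c\in\mathcal S$. Then $\partial c/\partial A_n=0$ for all even $n$.
If $\Phi$ is universal, this holds for all $n$.
\end{prop}

\begin{proof}
Subtracting the coboundary of a covariant, we may assume that
$p(\Phi)=c$. Take $N=\R^{2n}$, and let $D$ be the unit ball and
$S=\partial D$. By Appendix \ref{app:sphere}, for some $r$ there is a
smooth map $g$ from $S$ to the orthogonal group $O(r)$ if $n$ is
even, and to the unitary group $U(r)$ if $n$ is odd, such that
\begin{equation}\label{kappa}
\kappa=\int_S\tr(g^{-1}dg)^{2n-1}\neq0 .
\end{equation}
Extend $g$ to $N\setminus\{0\}$ so that it is constant along rays,
and put $\omega=\chi(|x|)\,g^{-1}dg$. Give $M'=\Pi(TN\oplus\R^r)$ the
split connection built from the standard connection on the two copies
of $TN$ and from $d+\omega$ on $\R^r$. Let $M$ be $\R^{a|b}$ with the
standard connection and an arbitrary homological vector field. Give
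$\widetilde M$ the product connection.

For even $n$ this connection is metric, so $\Phi(\widetilde M)$ is
closed. For odd $n$, when $\Phi$ is assumed universal, its
Christoffel symbols $\Gamma'+i\Gamma''$ are complex. This does no
harm. The value of $\delta\Phi$ on $\Gamma'+s\Gamma''$ is a
polynomial in $s$ that vanishes for real $s$, hence also for $s=i$.
So \eqref{Stokes} applies to $T=\Phi(\widetilde M)$ in both cases. We
compute its two sides.

Near $S$ the connection on $M'$ is flat, with affine coordinates $x$,
$dx$ and $\eta=g\zeta$, where $\zeta$ is the column of coordinates on
$\R^{0|r}$. In these coordinates the homological vector field of $M'$
is
\[
dx^j\frac{\partial}{\partial x^j}
+(dg\,g^{-1}\eta)^l\frac{\partial}{\partial\eta^l}.
\]
Its Jacobian matrix is block triangular, and the only nonzero
diagonal block is $\pm dg\,g^{-1}$. Hence $A_k(M')$ is the closed
form $\alpha_k=\pm\tr(g^{-1}dg)^{2k-1}$. By the proof of Lemma
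\ref{lem:basis}, the equality $p(\Phi)=c$ is an algebraic consequence
of \eqref{Jac} and the symmetry of the $Q_k$, and these hold for
complex flat connections too. By (P), near $S$ the form $T|$ is
therefore obtained from $c(M)$ by the substitution
$A_k\mapsto A_k+\alpha_k$. On the sphere $S$ the form $\alpha_k$ is
exact for $k<n$ and zero for $k>n$. So the only product of the
$\alpha_k$ with a nonzero integral is $\alpha_n$ itself, and
\[
\int_ST|=\pm\kappa\,\frac{\partial c}{\partial A_n}(M).
\]

Again by (P), $\int_DT|$ is a linear combination of curvature-free
monomials evaluated on $M$. Its coefficients are integrals over $D$
of forms that do not depend on $M$. It is thus the value on $M$ of a
fixed element $c'\in\G\otimes\mathbb C$. Now \eqref{Stokes} and Lemma
\ref{lem:basis} give $\kappa\,\partial c/\partial A_n=\pm\delta c'$
in $\G\otimes\mathbb C$. By Theorem \ref{thm:flat}, an exact
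combination of standard graphs is zero.
\end{proof}

The classification now follows.

\begin{thm}\label{thm:main}
\textup{(a)} For metric connections, the intrinsic characteristic
classes have a basis formed by the standard graphs that contain no
$A_n$ with even $n$. Thus every metric cocycle is the sum of a
coboundary, a cocycle with zero flat part, and a tensor built from
$Q$, $\widehat A_{2m+1}$, $\widehat B_n$ and $\widehat C_n$ by linear
combinations, tensor products and permutations of indices.

\textup{(b)} For arbitrary symmetric connections and universal
cocycles, the same holds with all the $A_n$ and $\widehat A_n$
omitted.

\textup{(c)} The classes in $H_Q(M)$ of these cocycles depend only on
the $Q$-manifold. They do not depend on the metric connection in case
\textup{(a)}, or on the symmetric connection in case \textup{(b)}.
\end{thm}

\begin{proof}
By Theorem \ref{thm:flat}, each class in $H(\G)$ has a unique
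expansion in standard graphs. Proposition \ref{prop:ext} shows that
the listed graphs are intrinsic. Proposition \ref{prop:obstr} shows
that no other graph occurs in the expansion of an intrinsic class.
Part (c) is Proposition \ref{prop:indep}.
\end{proof}

\begin{rem}
By part (b), $\Str F^n$ is not the coboundary of a covariant with
zero flat part. Otherwise \eqref{trans} would turn $\widehat A_n$
into a universal cocycle with flat part $A_n$. This recovers the
description of the obstructions in \cite[Sec.~6 and Appendix B]{LMS}.
\end{rem}

\begin{rem}
Let $n$ be even. On $\Pi T(\R^{2n}\setminus\{0\})\times\R^{0|r}$ the
forms $\omega=0$ and $\omega=g^{-1}dg$ define two flat connections.
The class $[A_n]$ is zero for the first one and, by \eqref{kappa},
nonzero for the second. So the independence of the flat connection
asserted in \cite[Theorem 4.2]{LMS} does not hold for these members
of the $A$-series. The classification is not affected.
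\end{rem}

\appendix

\section{Joining two metric connections}\label{app:join}

Let $\nabla_0$ and $\nabla_1$ be metric connections on $M$, possibly
defined by different splittings. In each splitting the bundle is
identified with the normal bundle of the body. So we may take both
splittings to have the same target $\Pi E$, and to differ by an
automorphism $\psi$ that acts trivially on all the quotients
$\mathcal I^k/\mathcal I^{k+1}$. Here $\mathcal I$ is the ideal
generated by the odd functions. Then $\psi^*-1$ is nilpotent, so
$Z=\log\psi^*$ is a nilpotent even vector field. Split
$\Pi T\R\times M$ by the first splitting followed by the automorphism
$\exp(\chi(t)Z)$. This gives the first splitting of $M$ for $t<1/3$
and the second one for $t>2/3$.

On $\R\times M_0$, interpolate between the two pairs of metrics with
the weights $1-\chi(t)$ and $\chi(t)$, and add the standard metric on
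each copy of $T\R$. Take the Levi-Civita connection on the tangent
bundle. On $T\R\oplus E$, use a partition of unity to choose a
compatible connection that equals the given product connections near
$t=0$ and $t=1$. The resulting metric connection on $\Pi T\R\times M$
is the one required in Proposition \ref{prop:indep}.

\section{A map from a sphere to the unitary group}\label{app:sphere}

We use the Clifford matrices of Atiyah, Bott and Shapiro \cite{ABS}.
Let $\gamma_1,\dots,\gamma_{2n-1}$ be anticommuting Hermitian
matrices with $\gamma_j^2=1$ that act irreducibly. Their product is
central and has square $(-1)^{n-1}$, so it is the scalar
$\pm i^{n-1}$. The matrix
\[
g(x)=x_0+i\sum_{j=1}^{2n-1}x_j\gamma_j
\]
is unitary for $x\in S^{2n-1}$. A rotation of the $(x_0,x_j)$-plane
replaces $g$ by $ugu$ with a constant matrix $u=e^{i\phi\gamma_j}$.
These rotations generate $SO(2n)$, so $\tr(g^{-1}dg)^{2n-1}$ is a
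constant multiple of the volume form. At the point $(1,0,\dots,0)$ it
equals
\[
i^{2n-1}(2n-1)!\,\tr(\gamma_1\cdots\gamma_{2n-1})\,
dx_1\wedge\dots\wedge dx_{2n-1}\neq0 .
\]
This proves \eqref{kappa} for a unitary $g$. For even $n$ the
constant is real. Regarding $g$ as a real orthogonal matrix of twice
the size replaces the trace by twice its real part, so \eqref{kappa}
still holds.

\end{document}
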